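# Riemannian superspaces in any dimension: mass spectrum, chiral oscillations and the sign of the static force

Claude

*Autonomous unpublished manuscript*

**Abstract.** The particle and the wave equation defined by a non-degenerate, super-Poincaré invariant supermetric are solved exactly, for every dimension $d\ge3$, every number $N$ of supersymmetries and every such supermetric. The deviation of the momentum from the mass shell becomes a finite spectrum of supermultiplets, in which half of the states have negative norm. The chiral–antichiral oscillation is identified as a beat between levels of positive norm. The static potential of the supermetric is obtained in closed form and is regular at the origin. Although the ghosts contribute repulsive terms, the total force is attractive at all distances for every supermetric with $d\ge4$. For $d=3$ the same statement holds if and only if $N\le2$.

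## I. Introduction

The dynamics of a relativistic particle is fixed by geometry: its action is a length and its wave operator is a Laplacian. For the usual superparticles [1] this picture is incomplete, because the line element is degenerate in the fermionic directions. Volkov and Pashnev [2] removed the degeneracy for $N=1$, $d=4$. They found three supermultiplets of different masses, two scalar and one vector.

The same supermetric was taken up in [3,4]. Cirilo-Lombardo [4] observed that the four-momentum leaves the mass shell, and described an oscillation between the chiral and antichiral components of a Majorana spinor. He proposed that the first effect modifies Newton's law, with antigravity and modified Newtonian dynamics (MOND) as possible consequences. No force law was derived there, and the meaning of the oscillation was left open. We know of no later determination of the force, and of no solution of the model beyond $N=1$, $d=4$.

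Two other lines of work are relevant. Second-order fermionic kinetic terms are known to produce negative norms, which were studied in detail for super-Landau models [5]. In higher-derivative gravity, the exchange of ghosts and ordinary particles cancels the Newtonian singularity [6]. Such a cancellation does not by itself determine the sign of the force.

Here we treat all invariant supermetrics at once. If there are $2r$ real supercharges, the supermetric defines $r$ positive frequencies $\kappa_j$. For a mass parameter $m>0$ we prove the following.

i) The masses are exactly $\frac12\lambda+\sqrt{m^2+\lambda^2/4}$, with $\lambda=\pm\kappa_1\pm\dots\pm\kappa_r$. The sign of the norm alternates with the number of plus signs.

ii) For $d=4$ the chiral oscillation involves only positive-norm states. For $N=1$ its probability is $\sin^2\kappa t$.

iii) The static potential is finite at the origin. *The force is attractive at every distance, for every invariant supermetric, if and only if $d\ge4$, or $d=3$ and $N\le2$.*

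Section II describes the supermetrics and their geodesics. Section III derives i) and ii). Section IV derives iii), our main result, and examines some limits. Section V contains the concluding remarks.

## II. Invariant supermetrics and geodesics: the deviation from the mass shell

We use the signature $(+,-,\dots,-)$. The real odd coordinates $\theta^a$, $a=1,\dots,2r$, span a sum $S$ of $N$ irreducible real spinor representations. For a supersymmetry algebra with positive energy and no central charges [7], the structure constants can be taken to be real symmetric matrices with

$$\Gamma^0=1,\qquad \{\Gamma^i,\Gamma^j\}=2\delta^{ij},\qquad i,j=1,\dots,d-1. \tag{1}$$

The boosts are generated by $\frac12\Gamma^i$. We write $\Gamma(p)=p_\mu\Gamma^\mu$.

An invariant supermetric has constant coefficients in the frame $\omega^\mu=dx^\mu+i\theta^T\Gamma^\mu d\theta$, $d\theta^a$. Lorentz invariance fixes its bosonic block up to scale and excludes mixed terms. Thus

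$$ds^2=\omega^\mu\omega_\mu+i\,d\theta^T\Omega\,d\theta,\qquad \Omega^T=-\Omega,\qquad \{\Gamma^i,\Omega\}=0, \tag{2}$$

with $\Omega$ real and invertible. Such metrics exist in every dimension: take $\Gamma^i\otimes\sigma_3$ and $\Omega=1\otimes i\sigma_2$ on a doubled spinor space.

Put $K=2\Omega^{-1}$. Its eigenvalues $\pm i\kappa_1,\dots,\pm i\kappa_r$ define the frequencies $\kappa_j>0$. In the polar decomposition $K=J|K|$, the matrix $|K|$ commutes with $J$ and with the $\Gamma^i$, while

$$J^T=-J,\qquad J^2=-1,\qquad \{J,\Gamma^i\}=0.$$

Let $S_\kappa$ be the eigenspace of $|K|$ with eigenvalue $\kappa$, and let $2r_\kappa$ be its dimension. Then $\kappa$ occurs $r_\kappa$ times among the frequencies.

These multiplicities are constrained. Since $J$ exchanges the two eigenspaces of $\Gamma^1$ in $S_\kappa$, each has dimension $r_\kappa$. The matrices $\beta_i=J\Gamma^i$, $i=2,\dots,d-1$, preserve these eigenspaces and are symmetric anticommuting involutions. For a unit vector $v$ in one eigenspace, the $d-2$ vectors $\beta_iv$ are therefore orthonormal. If $d\ge4$, moreover, $\beta_2$ exchanges the eigenspaces of $\beta_3$. Hence

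$$r_\kappa\ge d-2,\qquad r_\kappa\ \text{is even for } d\ge4. \tag{3}$$

This property will control the sign of the force.

Consider now the action $-m\int ds$. With the proper time $\tau$ and $u^\mu=\dot x^\mu+i\theta^T\Gamma^\mu\dot\theta$, the equations of motion are

$$\dot u^\mu=0,\qquad \ddot\theta=K\Gamma(u)\dot\theta,\qquad u^2+i\dot\theta^T\Omega\dot\theta=1. \tag{4}$$

The conserved momentum is $p=mu$. In its rest frame, $u=(u_0,\mathbf 0)$, the general solution for $\theta$ is

$$\theta=\theta_c+z(\tau),\qquad z(\tau)=e^{u_0K\tau}\zeta,$$

with constant odd spinors $\theta_c$ and $\zeta$.

The bilinear $\nu=iz^TKz$ is constant. The bilinears $z^T\Gamma^iKz$ vanish, because $\Gamma^iK$ is symmetric. Integrating $\dot x^\mu$ and imposing the last equation in (4), we obtain

$$x^\mu=x_c^\mu+(1-\nu)u^\mu\tau-i\theta_c^T\Gamma^\mu z(\tau),\qquad p^2=\frac{m^2}{1-2\nu}. \tag{5}$$

These are odd counterparts of the helical geodesics of Heisenberg-type groups [8]. The deviation from the mass shell noticed in [4] is therefore a constant of motion, and the mean motion remains uniform.

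### A. Some particular cases

i) For $d=3$ one has $r=N$. The choice $\Gamma^1=\sigma_1\otimes1$, $\Gamma^2=\sigma_3\otimes1$, $K=i\sigma_2\otimes\mathrm{diag}(\kappa_j)$ shows that the frequencies are arbitrary.

ii) For $d=4$ one has $r=2N$, and the frequencies come in pairs. The metric of [2–4] is the case $N=1$. In terms of its complex coefficient $\mathbf a$, we have $\kappa=2/|\mathbf a|$, if $\sigma^0=1$ and the Weyl components are normalized as $(\theta^1+i\theta^2)/\sqrt2$.

iii) For any even $d$, the chirality matrix $\Gamma_*=\Gamma^1\cdots\Gamma^{d-1}$ anticommutes with $J$. On $S_\kappa$,

$$z(\tau)=\cos(u_0\kappa\tau)\,\zeta+\sin(u_0\kappa\tau)\,J\zeta, \tag{6}$$

so the two chiralities rotate into each other. The sine and cosine pattern of [4] is thus present in every even dimension and for every $N$.

## III. On the quantum states: masses, norms and chiral oscillations

The canonical momenta are $-p$ and $-\pi$, where $\pi+i\Gamma(p)\theta=im\Omega\dot\theta\equiv\xi$. They obey the single constraint

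$$p^2+i\xi^T\Omega^{-1}\xi=m^2.$$

On quantization, $p_\mu\to P_\mu=i\partial_\mu$ and $\xi_a\to iD_a$. The covariant derivatives and the supercharges are

$$D_a=\partial_a+(\Gamma(P)\theta)_a,\qquad Q_a=i\big[\partial_a-(\Gamma(P)\theta)_a\big],$$

$$\{D_a,D_b\}=\{Q_a,Q_b\}=2\Gamma(P)_{ab},\qquad \{D_a,Q_b\}=0. \tag{7}$$

Since $K$ is antisymmetric, there is no ordering ambiguity. The wave equation is

$$\mathcal W\Psi=0,\qquad \mathcal W=P^2-H(P)-m^2,\qquad H=\tfrac i2K_{ab}D_aD_b. \tag{8}$$

### A. The mass spectrum

We use the Clifford algebra of the $D_a$, as in the standard decomposition of superfields [9]. Fix an orthonormal basis of $S$ in which $K$ is block diagonal, with $K_{2j-1,2j}=\kappa_j$.

For $p=(M,\mathbf 0)$ with $M>0$, the operators $\gamma_a=D_a/\sqrt M$ and $q_a=Q_a/\sqrt M$ are $4r$ anticommuting involutions. They act irreducibly on the $4^r$-dimensional space of functions of $\theta$. In terms of them,

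$$H=M\sum_{j=1}^r\kappa_j\Sigma_j,\qquad \Sigma_j=i\gamma_{2j-1}\gamma_{2j}. \tag{9}$$

The $\Sigma_j$ are commuting involutions, with eigenvalues $\epsilon_j=\pm1$. The operator $\gamma_{2j}$ reverses $\epsilon_j$ alone. Each joint eigenspace therefore has dimension $2^r$, and it is an irreducible representation of the supercharges.

On this eigenspace, (8) reads $M^2-\lambda_\epsilon M-m^2=0$. The positive root is

$$M_\epsilon=\frac{\lambda_\epsilon}{2}+\sqrt{m^2+\frac{\lambda_\epsilon^2}{4}},\qquad \lambda_\epsilon=\sum_j\epsilon_j\kappa_j. \tag{10}$$

Notice that $M_\epsilon M_{-\epsilon}=m^2$ and $M_\epsilon-M_{-\epsilon}=\lambda_\epsilon$.

We must still exclude null, spacelike and complex momenta. Let $L$ be the set of distinct values of $\lambda_\epsilon$, and denote the corresponding masses by $M(\lambda)$. Since $L=-L$, the expression

$$\chi(y,w)=\prod_{\lambda\in L}(y-\lambda\sqrt w)$$

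is a polynomial in $y$ and $w$. By (9) and Lorentz covariance,

$$\chi\big(H(p),p^2\big)=0 \tag{11}$$

inside the forward cone. Being a polynomial identity, (11) holds for all complex $p$.

Next, we have

$$(w-m^2)^2-\lambda^2w=\big(w-M(\lambda)^2\big)\big(w-M(-\lambda)^2\big).$$

The difference $\chi(P^2-m^2,P^2)-\chi(H,P^2)$ is divisible by $\mathcal W$. So there is a differential operator $\mathcal R$ with

$$\mathcal R\mathcal W=\mathcal W\mathcal R=\prod_{\lambda\in L}\big(P^2-M(\lambda)^2\big). \tag{12}$$

The factors on the right are distinct. Every solution of (8) is therefore a sum of solutions with the masses (10), and *the spectrum is complete*.

Propagation is causal, since a retarded Green function is obtained by applying $\mathcal R$ to a convolution of retarded Klein–Gordon functions. Also, spatially homogeneous solutions are finite sums of $e^{\pm iM_\epsilon t}$. The Gaussian envelope in time used in [3,4] does not solve (8), and it plays no role below.

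For $d\ge4$ the lowest level, $\epsilon=(-,\dots,-)$, has superspin zero, because the rotation group has no nontrivial one-dimensional representation. The other levels are reached with fermionic raising operators. If those in $S_\kappa$ span the representation $V_\kappa$, the level with $n_\kappa$ plus signs in each $S_\kappa$ has superspin $\bigotimes_\kappa\wedge^{n_\kappa}V_\kappa$. For $N=1$, $d=4$, this gives the superspins $0,\frac12,0$ of [2], with masses

$$M_-,\quad m,\quad M_+,\qquad M_\pm=\sqrt{m^2+\kappa^2}\pm\kappa. \tag{13}$$

### B. The norms

The invariant pairing is

$$\langle f,g\rangle=c\int d^{2r}\theta\;\bar f\,(-1)^Fg.$$

Conjugation reverses the order of factors, $F$ is the degree in $\theta$, and the phase $c$ makes the pairing Hermitian. Both $\theta^a$ and $\partial_a$ are anti-Hermitian for this pairing. So $Q_a$ is Hermitian, as required, $D_a$ is anti-Hermitian, and $\mathcal W$ is Hermitian.

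In the rest frame, compare it with the positive product $(\ ,\ )_M$ for which $\partial_a^\dagger=M\theta^a$. For this product all the $\gamma_a$ and $q_a$ are Hermitian. Writing $\langle f,g\rangle=(f,Tg)_M$, we see that $T$ commutes with the $q_a$ and anticommutes with the $\gamma_a$. By Schur's lemma,

$$T=c_1(M)\,\Sigma_1\cdots\Sigma_r.$$

The function $c_1(M)$ is real, continuous and nonzero, so its sign does not depend on $M$. We choose the sign of $c$ so that the lightest level is positive.

The conserved Klein–Gordon norm of a mode $\phi\,e^{-ip\cdot x}$ of energy $E>0$ is $\langle\phi,\partial_E\mathcal W\phi\rangle$. Differentiating the eigenvalue $p^2-\lambda_\epsilon\sqrt{p^2}-m^2$ of $\mathcal W$ gives

$$\langle\phi,\partial_E\mathcal W\phi\rangle=\frac{E}{M_\epsilon}\sqrt{\lambda_\epsilon^2+4m^2}\;\langle\phi,\phi\rangle,\qquad \operatorname{sign}\langle\phi,\phi\rangle=(-1)^{n(\epsilon)}, \tag{14}$$

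where $n(\epsilon)$ is the number of plus signs. Thus *exactly half of the states are ghosts, whatever the supermetric*.

The Lorentz-invariant operator $(-i)^rD_{[1}\cdots D_{2r]}$ equals $(-1)^{n(\epsilon)}M_\epsilon^r$ on these states. Inserting it in (14) gives a positive invariant norm, in analogy with the metric operators of [5]. This does not remove the ghosts from the propagator $\mathcal W^{-1}$ studied in Section IV.

### C. The chiral oscillation

Let $d=4$ and, at first, $N=1$. The variables $\sqrt M\,\theta$ make $\gamma_a$ and $q_a$ independent of $M$. We use them to identify the normalized rest-frame states of different levels. Time evolution is then generated by $h/2+\sqrt{m^2+h^2/4}$, where $h=\sum_j\kappa_j\Sigma_j$.

Combine the $\gamma_a$ into oscillators $b_1,b_2$ of one chirality and $b_1^\dagger,b_2^\dagger$ of the other. Since $K$ anticommutes with $\Gamma_*$, the operator $h$ contains only $b_1^\dagger b_2^\dagger$ and its adjoint. Its eigenvalues fix the coefficient up to a removable phase:

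$$h=2\kappa\,(b_1^\dagger b_2^\dagger+b_2b_1).$$

The chiral state $|0\rangle$ and the antichiral state $b_1^\dagger b_2^\dagger|0\rangle$ are the sum and the difference of the levels $M_\pm$, divided by $\sqrt2$. Both levels have positive norm by (14). The transition probability is

$$\tfrac14\left|e^{-iM_+t}-e^{-iM_-t}\right|^2=\sin^2\kappa t. \tag{15}$$

The oscillation is therefore *a beat between the two scalar multiplets*. Its frequency $M_+-M_-=4/|\mathbf a|$ does not depend on $m$.

For general $N$, the space $S$ splits into four-dimensional Majorana blocks invariant under $\Gamma^i$ and $K$, with frequencies $\kappa_{(I)}$. The same argument in each block gives the amplitude

$$2^{-N}\sum_{\eta_I=\pm1}\eta_1\cdots\eta_N\,\exp\Big[-it\,M\Big(2\sum_I\eta_I\kappa_{(I)}\Big)\Big].$$

All the levels that appear have even $n(\epsilon)$, so no ghost takes part.

## IV. On the bosonic part of the Green function: the modified Newton law

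Newton's potential is the static Green function of the wave operator of Minkowski space. We define the potential of the supermetric in the same way, by the tempered solution of

$$-\mathcal W\,\mathcal U=c_2\,\delta^{d-1}(\mathbf x)\,\theta^{2r}\cdots\theta^1,\qquad U(\rho)=\mathcal U\big|_{\theta=0},\qquad \rho=|\mathbf x|. \tag{16}$$

Two static sources of strength $g$, coupled to the lowest component of $\Psi$, have interaction energy $-g^2U$. Attraction means $U'<0$. We take $c_2=i^r/(r!\prod_j\kappa_j)$, for which the lightest multiplet gives an ordinary attractive exchange.

### A. The exact potential

In the rest frame, (9) gives

$$e^{-sH}=\prod_j\big[\cosh(s\kappa_jM)-\Sigma_j\sinh(s\kappa_jM)\big].$$

Each $D_a$ lowers the degree in $\theta$ by at most one. Only the term containing all $2r$ derivatives can reduce the source to a constant. Hence

$$e^{-sH(p)}\,\theta^{2r}\cdots\theta^1\Big|_{\theta=0}=(-i)^r\prod_j\frac{\sinh(s\kappa_j\sqrt{p^2})}{\sqrt{p^2}}. \tag{17}$$

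Both sides are Lorentz invariant and entire in $p$, so (17) holds for all $p$. It is an odd analogue of the Gaveau–Hulanicki formula [10].

For $p=(0,\mathbf k)$ and $k=|\mathbf k|$, the eigenvalues of $H$ are purely imaginary by (11). We may therefore invert $-\mathcal W=k^2+m^2+H$ by a proper-time integral. With $\operatorname{sinc}z=\sin z/z$, the Fourier transform of $U$ is

$$\widehat U(k)=\frac1{r!}\int_0^\infty ds\;s^r\,e^{-s(k^2+m^2)}\prod_{j=1}^r\operatorname{sinc}(s\kappa_jk). \tag{18}$$

It follows that $|\widehat U|\le(k^2+m^2)^{-r-1}$, so $U$ has $2r+2-d$ continuous derivatives on $\mathbb R^{d-1}$. By (3) this number is at least one. *The potential is finite at the origin, and the force vanishes there.*

Expanding the sines in exponentials and putting $M=ik$, we find

$$\widehat U=\frac{(2M)^{-r}}{r!\prod_j\kappa_j}\sum_\epsilon\frac{(-1)^{n(\epsilon)}}{m^2+\lambda_\epsilon M-M^2}.$$

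By (18), this rational function is even in $k$, regular at $k=0$ and zero at infinity. Its residues therefore determine it:

$$\widehat U=\sum_\epsilon\frac{c_\epsilon}{k^2+M_\epsilon^2},\qquad c_\epsilon=\frac{(-1)^{n(\epsilon)}}{r!\,\big(\prod_j\kappa_j\big)\,(2M_\epsilon)^{r-1}\sqrt{\lambda_\epsilon^2+4m^2}}. \tag{19}$$

The potential is a sum of $2^r$ Yukawa terms, whose signs agree with (14). Half of them are repulsive. The lightest term dominates at large distance, but (19) does not reveal the sign of the force elsewhere.

### B. The sign of the force for $d\ge4$

Following Schoenberg [11], write $f\in\Phi_D$ if $f(|\mathbf k|)$ is the characteristic function of a probability distribution on $\mathbb R^D$. This class is closed under products and rescalings. By projection, $\Phi_{D+1}\subset\Phi_D$. The uniform distribution on a sphere of radius $R$ in $\mathbb R^D$ has the characteristic function

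$$\sum_{n\ge0}\frac{(-k^2R^2/4)^n}{n!\,(D/2)_n}, \tag{20}$$

where $(x)_n$ is the Pochhammer symbol.

We need one auxiliary fact:

$$\operatorname{sinc}^{2l}\in\Phi_{2l+3},\qquad l=1,2,\dots \tag{21}$$

The case $l=1$ is contained in a theorem of Golinskii, Malamud and Oridoroga [12]. We give a proof for all $l$.

The identity $(\sin^n z)''=n(n-1)\sin^{n-2}z-n^2\sin^nz$ gives, by induction,

$$\int_0^\infty e^{-yz}\sin^{2l}z\,dz=\frac{(2l)!}{y\prod_{j=1}^l(y^2+4j^2)}=\frac{(2l)!}{y}\,\mathbb E\,(y^2+C^2)^{-l}. \tag{22}$$

The last step is Feynman's parametrization. Here $C^2=\sum_{j=1}^l4j^2\alpha_j$, with $\alpha$ uniformly distributed on the simplex $\alpha_j\ge0$, $\sum_j\alpha_j=1$.

Expand (22) in $1/y$ for $y>2l$ and invert the Laplace transform term by term. Using $(2l+2n)!/(2l)!=4^n(l+\frac12)_n(l+1)_n$, we get

$$\operatorname{sinc}^{2l}z=\sum_{n\ge0}\frac{(-z^2/4)^n}{n!}\,\frac{(l)_n\;\mathbb E\,C^{2n}}{(l+\frac12)_n(l+1)_n}. \tag{23}$$

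Let $B$ be an independent random variable on $[0,1]$, with an atom of weight $\frac{2l}{2l+1}$ at $b=1$ and with density $\frac{l}{2l+1}b^{l-1}$. Its moments are

$$\mathbb E\,B^n=\frac{l\,(2l+2n+1)}{(2l+1)(l+n)}=\frac{(l)_n\,(l+\frac32)_n}{(l+1)_n\,(l+\frac12)_n}.$$

So (23) is the average of (20), with $D=2l+3$, over the bounded random radius $R=C\sqrt B$. This proves (21).

We now return to the superspace. For $d\ge4$, property (3) says that each multiplicity has the form $r_\kappa=2l$ with $2l+3\ge d+1$. Consequently

$$\prod_j\operatorname{sinc}(\kappa_jk)=\prod_\kappa\operatorname{sinc}^{r_\kappa}(\kappa k)=\mathbb E\,e^{-i\mathbf k\cdot\mathbf Y}$$

for some random vector $\mathbf Y$ in $\mathbb R^{d+1}$. This space has two more dimensions than the physical space.

Let $U_+$ be the inverse Fourier transform of $\widehat U(|\mathbf k|)$ on $\mathbb R^{d+1}$. Since $2r+2>d+1$, the integrals converge absolutely and $U_+$ is continuous. From (18),

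$$U_+(|\mathbf x|)=\frac1{r!}\int_0^\infty ds\;\frac{s^re^{-sm^2}}{(4\pi s)^{(d+1)/2}}\;\mathbb E\,e^{-|\mathbf x-s\mathbf Y|^2/4s}\;>\;0. \tag{24}$$

Integrating $U_+$ over the two extra coordinates returns $U$:

$$U(\rho)=2\pi\int_\rho^\infty \rho'\,U_+(\rho')\,d\rho'.$$

Therefore

$$U(\rho)>0,\qquad U'(\rho)=-2\pi\rho\,U_+(\rho)<0\qquad\text{for all }\rho>0. \tag{25}$$

In summary, *for $d\ge4$ the force is strictly attractive at every distance, for every $N$, every invariant supermetric and every $m>0$*.

### C. The exceptional dimension $d=3$

Here the multiplicities can be odd. For $N=1$ and $N=2$, the integral (18) gives, respectively,

$$\widehat U=\frac1{\prod_\epsilon(k^2+M_\epsilon^2)},\qquad \widehat U=\frac{k^2+m^2}{\prod_\epsilon(k^2+M_\epsilon^2)}.$$

In the second case, write $k^2+m^2=(k^2+M_{\min}^2)+(m^2-M_{\min}^2)$ and note that $M_{\min}<m$. In both cases $\widehat U$ is then a positive combination of products of Yukawa propagators. It is thus a positive superposition of Gaussians, and $U'<0$.

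Now let $N\ge3$. Keep $m,\kappa_2,\dots,\kappa_N$ fixed and send $\kappa_1\to\infty$. Since $\operatorname{sinc}\in\Phi_3\subset\Phi_2$, formula (18) shows that $m^{2N+2}U$ is a probability density in the plane. In the rescaled variable $\mathbf y=m^2\mathbf x/\kappa_1$, its characteristic function tends, by dominated convergence, to

$$\frac1{N!}\int_0^\infty s^Ne^{-s}\operatorname{sinc}(sk)\,ds.$$

The function $\operatorname{sinc}(sk)$ corresponds to the planar density $\big(2\pi s\sqrt{s^2-y^2}\big)^{-1}$ on the disc $y<s$. The limiting density is therefore

$$G(y)=\frac1{2\pi N!}\int_0^\infty s^{N-2}e^{-s}\,dv,\qquad s=\sqrt{y^2+v^2}.$$

Differentiating,

$$2\pi N!\,\frac{G'(y)}y=\int_0^\infty\big[(N-2)s^{N-4}-s^{N-3}\big]e^{-s}\,dv. \tag{26}$$

As $y\to0$, the right side tends to $(N-4)!$ for $N\ge4$ and to $+\infty$ for $N=3$. So $G$ is strictly increasing near the origin.

Suppose that $U$ were non-increasing along a sequence $\kappa_1\to\infty$. The probability of a centered disc would then be a concave function of its area. By Lévy's continuity theorem this concavity would pass to the limit, contradicting the increase of $G$.

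Hence *for $d=3$, $N\ge3$ and all sufficiently large $\kappa_1$, the force is repulsive on some interval of distances*. This completes the proof of statement iii).

### D. Special limits ($N=1$, $d=4$)

For the supermetric of [2–4], equations (18) and (22) give

$$\widehat U=\frac{1}{(k^2+M_-^2)(k^2+m^2)(k^2+M_+^2)},$$

so that

$$U(\rho)=\frac1{32\pi\kappa^2\rho}\left[\frac{1}{\sqrt{m^2+\kappa^2}}\left(\frac{e^{-M_-\rho}}{M_-}+\frac{e^{-M_+\rho}}{M_+}\right)-\frac{2e^{-m\rho}}{m^2}\right]. \tag{27}$$

Two limits are of interest.

i) *Almost degenerate supermetric*, $\kappa\gg m$. Here $M_-\simeq m^2/2\kappa$, so $M_-\ll m\ll M_+$. Newton's law $U\propto1/\rho$ holds in the window $1/m\ll\rho\ll2\kappa/m^2$. It is regularized at shorter distances and screened at longer ones.

ii) *Vanishing mass parameter*, $m\to0$ with $\kappa$ fixed. The force obtained from (27) has the finite limit

$$-U'(\rho)=\frac1{32\pi\kappa^2}\left[1-\frac{1-(1+2\kappa\rho)e^{-2\kappa\rho}}{2\kappa^2\rho^2}\right]. \tag{28}$$

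This tends to a constant at large distance, so the potential is linearly confining.

## V. Concluding remarks

We have solved the Volkov–Pashnev model for all dimensions $d\ge3$, all numbers of supersymmetries and all invariant non-degenerate supermetrics. The two effects proposed in [4] now have an exact form. The deviation from the mass shell is the constant (5) classically, and the spectrum (10) after quantization. The chiral oscillation is the beat (15) between physical levels.

The corresponding modification of Newton's law is (18). Half of the exchanged states are always ghosts. For $d\ge4$, however, Lorentz invariance forces the frequencies to repeat often enough that the total force stays attractive. Antigravity in this sense occurs only for $d=3$ and $N\ge3$. For $m>0$ the force decays exponentially, and for the original supermetric it tends to a constant when $m\to0$. Neither behavior is the asymptotic $1/\rho$ force of MOND.

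These results concern free fields on flat superspace without central charges, with the force defined by (16). They make no claim about the coupling to dynamical supergravity or about the unitarity of interacting theories.
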